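\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathfrak{F}}
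\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Block}{\mathsf{Block}}
\newcommand{\Sm}{\mathsf{Small}}
\newcommand{\Un}{\mathsf{Union}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Asy}{\mathsf{Asy}}
\newcommand{\Neg}{\mathsf{Negl}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Holds}{\mathsf{Holds}}
\newcommand{\deq}{\mathrel{:=}}
\newcommand{\alls}{\forall^{\mathsf s}}
\newcommand{\exs}{\exists^{\mathsf s}}

\begin{document}

\title{The Monadic Second-Order Theory of $\omega_1$ without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much choice is needed for B\"uchi's theorem that
the monadic second-order theory of $(\omega_1,<)$ is decidable.
Litman showed in 1976 that the theorem holds in $\ZF$ if there is a ladder
system, that is, a simultaneous choice of a cofinal $\omega$-sequence in
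every countable limit ordinal. The remaining case was left open.

We prove in $\ZF$ that the theory is undecidable if there is no ladder
system. B\"uchi's theorem is therefore equivalent to the existence of a
ladder system. In particular, it fails in the models of Feferman--Levy and of
Solovay, and it is refuted by the axiom of determinacy.

The proof only uses that the sets of ordinals on which ladders can be chosen
form a proper ideal containing the singletons. From such an ideal we obtain
monadic definitions of reduced powers of finite unary algebras.
The same argument shows that the decidability of the monadic theory of one
unary function implies the axiom of choice for well-ordered families.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

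\noindent
This paper settles the decision problem for Monadic Second-Order Logic
($\MSO$) over the first uncountable ordinal $\omega_1$, in set theory without
the axiom of choice. In $\ZFC$, the monadic theory of $(\omega_1,<)$ is
decidable by a theorem of B\"uchi~\cite{Buc73}, and it was completely
axiomatized by B\"uchi and Siefkes~\cite{BS73}. The next cardinal behaves
differently: granted the consistency of a weakly compact cardinal, the
monadic theory of $\omega_2$ is undecidable in some models of
$\ZFC$~\cite{GMS83}.

Choice enters B\"uchi's proof when sets which exist on each of infinitely
many intervals, such as runs of an automaton, have to be assembled into one
set. Over $\omega$ it can be avoided~\cite{Sie70}. The question of what
survives in $\ZF$ for larger ordinals goes back to~\cite{BS73} (see the
remark in the introduction of~\cite{She75}), and the best answer so far is
due to Litman~\cite{Lit76}. He proved B\"uchi's results on countable
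ordinals in $\ZF$. For $\omega_1$ itself he proved decidability under the
assumption of a \emph{uniform denumeration} of the countable ordinals, and he
left aside the case in which there is none. His assumption is equivalent to
the existence of a \emph{ladder system}, a function which selects a cofinal
subset of order type $\omega$ in each countable limit ordinal. The special
role of ladders also appears in the recent theorem of Colcombet and
Rabinovich~\cite{CR26} that a predicate selecting them suffices to uniformize
$\MSO$ over the countable ordinals.

The case left by Litman includes the model of Feferman and Levy~\cite{FL63},
the model of Solovay~\cite{Sol70}, and all models of the axiom of determinacy
($\AD$). As far as we know, the decision problem was open in each of them,
and it was not known whether $\ZF$ alone proves B\"uchi's theorem.

We show in $\ZF$ that if there is no ladder system, then the monadic theory
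of $\omega_1$ is undecidable, and so is that of every larger ordinal. Hence
Litman's sufficient condition is also necessary. This may be compared with
the real line. Its monadic theory is undecidable in
$\ZFC$~\cite{She75,GS82}, while Manthe~\cite{Man24} proved it decidable in
$\ZF+\DC+\AD$, where $\DC$ is the axiom of dependent choices. So in passing
from choice to determinacy, $\RR$ and $\omega_1$ exchange their roles.

Our starting point is that $\MSO$ can ask whether ladders can be chosen
simultaneously in a given set of disjoint intervals. Without a ladder system
this is a non-trivial notion of smallness. It resembles the boundedness
conditions of asymptotic $\MSO$~\cite{BCC14} and of the logic
$\MSO+\mathsf U$, which Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16}
proved undecidable over $\omega$. We take two ideas from~\cite{BPT16}. The
first is to compare two sequences of weights by asking whether they are small
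on the same sets of indices. The second is to let the indices range over all
tuples of weights of a given length.

The reduction of~\cite{BPT16} also bounds the lengths of the tuples and
lowers weights at will. Both steps use that the weights are natural numbers
and that small means bounded, whereas we know nothing about our small sets
except that they form a proper ideal containing the singletons. We proceed
differently. We show that the sets of indices on which the comparison
confuses two distinct coordinates form a second proper ideal, and that this
ideal is definable. Modulo it, $\MSO$ defines a reduced power of any given
finite unary algebra. (Boolean-valued interpretations of a different kind
were used for the real line in~\cite{GS84}.) We then conclude by the
inseparability form of the word problem for finite monoids, which goes back
to Gurevich~\cite{Gur66}. This spares us from expressing that the algebra is
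finite.

The argument is not specific to ladders. The monadic theory of one unary
function is decidable in $\ZFC$, by work of Rabin~\cite{Rab69} for countable
domains, and of Le~Tourneau and Shelah in general (see~\cite{She75}). We show
that its decidability implies the axiom of choice for all well-ordered
families. Similarly, the decidability of the monadic theory of the real line
implies countable choice for sets of reals.

\subsection*{Outline.}
We fix our setting and state Litman's theorem in~\S\ref{sec:prelim}.
The inseparability result is recalled, with a proof, in~\S\ref{sec:alg}.
The combinatorial core of the paper is~\S\ref{sec:negl},
and~\S\ref{sec:frames} expresses it in $\MSO$.
The main theorem and its corollaries are in~\S\ref{sec:main}.
Unary functions and the real line are treated in~\S\ref{sec:other}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
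\section{Preliminaries: Monadic Theories and Choice in $\ZF$}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
We collect here the few facts about choice on which we rely.

\begin{conv}
Apart from the statements about consistency and provability, all results are
theorems of $\ZF$. A set is \emph{countable} if it injects into $\omega$, and
$\omega_1$ is the least uncountable ordinal. We do not assume that $\omega_1$
is regular. Recall that in $\ZF$ one can make finitely many choices, and that
a finite product of countable (resp.\ well-orderable) sets is countable
(resp.\ well-orderable). We write $f[Z]$ for the image of $Z$ under $f$.
\end{conv}

\subsection{Monadic Theories}
Set variables of $\MSO$ range over all subsets of the domain. The
\emph{monadic theory} $\MT(\K)$ of a class $\K$ of structures is the set of
$\MSO$ sentences true in all members of $\K$. For a single linear order
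$(L,<)$ we write $\MT(L)$. Note that $\MT(\K)$ is decidable if and only if
the set of sentences true in \emph{some} member of $\K$ is decidable.

\subsection{The Ideal of a Family of Sets}
An \emph{ideal} on a set $W$ is a subset of $\Po(W)$ which contains
$\emptyset$ and is closed under subsets and binary unions. It is
\emph{proper} if it does not contain $W$, and \emph{free} if it contains all
singletons.

\begin{defi}[Choice Ideal]
Given a family $C=(C_w)_{w\in W}$ of non-empty sets, we let
\[
\I(C) \quad\deq\quad
\{B\subseteq W \mid (C_w)_{w\in B}\text{ has a choice function}\}.
\]
\end{defi}

\noindent
Clearly $\I(C)$ is a free ideal, and it is proper exactly when $C$ has no
choice function.

\begin{lem}
\label{lem:pullback}
Let $R$ be a well-orderable set and let $\rho:R\to W$. Then
$(C_{\rho(r)})_{r\in R}$ has a choice function if and only if
$\rho[R]\in\I(C)$.
\end{lem}

\begin{proof}
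A choice function on $\rho[R]$ can be composed with $\rho$. Conversely, fix a
well-order of $R$ and a choice function $c$ for $(C_{\rho(r)})_{r\in R}$. For
$w\in\rho[R]$, choose $c(r)$ where $r$ is least with $\rho(r)=w$.
\end{proof}

\subsection{Ladder Systems}
Write $\Lim$ for the set of non-zero countable limit ordinals.

\begin{defi}[Ladder Systems]
A \emph{ladder} on $\delta\in\Lim$ is a cofinal subset of $\delta$ of order
type $\omega$. A \emph{ladder system} is a function which assigns a ladder
on $\delta$ to each $\delta\in\Lim$. We write $(\LS)$ for the statement that
a ladder system exists. A \emph{uniform denumeration} is a family of
surjections $e_\alpha:\omega\to\alpha$, for $0<\alpha<\omega_1$.
\end{defi}

\begin{lem}
\label{lem:ls}
Each $\delta\in\Lim$ has a ladder, and $(\LS)$ holds if and only if there is
a uniform denumeration. Moreover, $(\LS)$ implies that $\omega_1$ is regular
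and injects into $\RR$.
\end{lem}

\begin{proof}
If $e:\omega\to\delta$ is onto, then
$\{e(n)\mid e(m)<e(n)\text{ for all }m<n\}$ is a ladder on $\delta$. This
gives the first assertion, and turns a uniform denumeration into a ladder
system. Conversely, fix a ladder system and a bijection
$\langle-,-\rangle:\omega\times\omega\to\omega$. Let $e_1$ be constant, and
define by recursion
\[
e_{\alpha+1}(0)\deq\alpha, \qquad
e_{\alpha+1}(n+1)\deq e_\alpha(n), \qquad
e_\delta(\langle m,n\rangle)\deq e_{\delta_m+1}(n),
\]
where $\delta_m$ is the $m$th element of the ladder on $\delta$. This is a
uniform denumeration.

Assume now a uniform denumeration. If $(\alpha_m)_{m\in\omega}$ were cofinal
in $\omega_1$, then $\langle m,n\rangle\mapsto e_{\alpha_m+1}(n)$ would map
$\omega$ onto $\omega_1$. So $\omega_1$ is regular. Finally, $\alpha$ is
determined by the relation $\{(m,n)\mid e_\alpha(m)<e_\alpha(n)\}$, so that
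$\omega_1$ injects into $\Po(\omega\times\omega)$, hence into $\RR$.
\end{proof}

We can thus state Litman's theorem as follows. It is not used in our proofs
of undecidability.

\begin{thm}[\cite{Lit76}]
\label{thm:litman}
If $(\LS)$ holds, then $\MT(\omega_1)$ is decidable.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite Unary Algebras}
\label{sec:alg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
This Section presents the decision problem from which we reduce. The material
is classical~\cite{Pos47,Gur66}. We include a proof in order to have the
exact form we need.

\begin{defi}[Algebras and Implications]
A \emph{$k$-algebra} $\A=(V,f_1,\dots,f_k)$ is a non-empty set $V$ with $k$
functions $V\to V$. For a word $u$ over $\{1,\dots,k\}$ we define $f_u$ by
$f_\varepsilon\deq\mathrm{id}$ and $f_{uj}\deq f_j\circ f_u$. An
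\emph{equation} is a pair $(u,u')$ of such words, and $\A$ \emph{satisfies}
it if $f_u=f_{u'}$.

An \emph{implication} is a triple $\pi=(k,E,e)$, where $E$ is a finite set of
equations and $e$ is an equation. A \emph{countermodel} of $\pi$ is a
$k$-algebra which satisfies all equations of $E$ but not $e$.
\end{defi}

\begin{prop}[Inseparability]
\label{prop:insep}
Let $S$ be a set of implications which contains every implication with a
finite countermodel, and only implications with a countermodel. Then $S$ is
undecidable.
\end{prop}

\begin{proof}
Consider deterministic one-tape Turing machines with two halting states
$q_0,q_1$, started on the blank tape. The machines which halt in $q_0$ are
recursively inseparable from those which halt in $q_1$. So it suffices to
compute from a machine $M$ an implication which has a finite countermodel if
$M$ halts in $q_0$, and no countermodel if $M$ halts in $q_1$.

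Let $M$ have states $Q$, initial state $q_\iota$, tape alphabet $\Gamma$ with
blank $b$, and a transition function $\partial$ defined on
$(Q\setminus\{q_0,q_1\})\times\Gamma$. Let $h$ be a new letter and identify
$\Sigma\deq Q\sqcup\Gamma\sqcup\{h\}$ with $\{1,\dots,k\}$. A
\emph{configuration} is a word in $h\Gamma^*Q\Gamma^*h$. The computation of
$M$ is simulated from $hq_\iota h$ by the following rules $l\to r$:
\[
\begin{array}{l@{\qquad}l}
qa\to a'q'
  & \text{if }\partial(q,a)=(q',a',\mathrm{right}),\\
cqa\to q'ca'\ \ (c\in\Gamma),\quad hqa\to hq'ba'
  & \text{if }\partial(q,a)=(q',a',\mathrm{left}),\\
qh\to qbh
  & \text{if }q\in Q\setminus\{q_0,q_1\}.
\end{array}
\]
For each rule and all words $x,z$, the word $xlz$ is a configuration if and
only if $xrz$ is. A configuration cannot be rewritten if its state is
halting, and otherwise it can be rewritten in exactly one way. No rule
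decreases length. Let $E$ consist of the pairs $(l,r)$ given by the rules,
together with $(sq_1,q_1)$ and $(q_1s,q_1)$ for all $s\in\Sigma$. Let
$e\deq(hq_\iota h,q_1)$.

Assume that $M$ halts in $q_1$, say in the configuration $xq_1z$. In an
algebra which satisfies $E$ we have $f_{hq_\iota h}=f_{xq_1z}=f_{q_1}$. So
$(k,E,e)$ has no countermodel.

Assume that $M$ halts in $q_0$. Let $K$ be the set of configurations which
rewrite, in zero or more steps, to the final configuration of $M$. Then $K$
is finite, since rules do not decrease length. It contains $hq_\iota h$, and
the letter $q_1$ occurs in none of its words. For all $(l,r)\in E$ and all
words $x,z$ we have
\begin{equation}
\label{eq:K}
xlz\in K \quad\text{if and only if}\quad xrz\in K.
\end{equation}
For the rules this follows from the uniqueness of rewriting. For the other
equations both sides are false, as both words contain $q_1$.

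Let $K_x\deq\{z\mid xz\in K\}$ and $V\deq\{K_x\mid x\in\Sigma^*\}$. The set
$V$ is finite, because each $K_x$ consists of suffixes of words of $K$. For
$s\in\Sigma$ and $N\in V$ let $f_s(N)\deq\{z\mid sz\in N\}$, so that
$f_u(K_x)=K_{xu}$. This algebra satisfies $E$ by~\eqref{eq:K}. It does not
satisfy $e$, since the empty word belongs to $f_{hq_\iota h}(K)$ but not to
$f_{q_1}(K)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negligible Sets}
\label{sec:negl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
Throughout this Section, $\I$ is a free proper ideal on a set $W$ of
\emph{weights}, $V$ is a finite non-empty set, and $T\deq W^V$.

\subsection{Motivations and Overview}
We want to encode functions $f_1,\dots,f_k$ on $V$. Given $t\in T$, attach to
each $v\in V$ its own weight $t(v)$, and also the weights
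$t(f_1(v)),\dots,t(f_k(v))$. If $t$ is injective and weights can be compared,
then $f_j(v)$ can be recovered as the element whose own weight is the $j$th
weight of $v$.

We shall not be able to compare two weights, but only to ask whether a set of
weights belongs to $\I$. So we consider all $t\in T$ at once, and replace
elements of $V$ by functions $T\to V$. Two such functions are compared as in
Definition~\ref{def:negl} below. This test makes mistakes, for instance on
the set of all $t$ which take the same value at two given elements of $V$.
The point of this Section is that the sets on which it can be mistaken form a
proper ideal.

\subsection{Powers of an Ideal}
We use the usual Fubini powers $\I^n$ of $\I$. For $Z\subseteq W^{n+1}$ and
$a\in W$, write $Z_a\deq\{s\in W^n\mid (a,s)\in Z\}$. Let
$\I^0\deq\{\emptyset\}$, an ideal on the one-element set $W^0$, and let
\[
Z\in\I^{n+1} \quad\text{if and only if}\quad
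Z^+\deq\{a\in W\mid Z_a\notin\I^n\}\in\I.
\]

\begin{lem}
\label{lem:fubini}
\hfill
\begin{enumerate}
\item Each $\I^n$ is a proper ideal on $W^n$.
\item Let $Z\subseteq W^n$ with $Z\notin\I^n$, and let $1\le u<v\le n$. There
is a set $Z'\subseteq Z$ such that $\{t(u)\mid t\in Z'\}\in\I$ and
$\{t(v)\mid t\in Z'\}\notin\I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on $n$. If $\I^n$ is a proper ideal, then $Z\mapsto Z^+$ is
monotone, preserves finite unions, and takes $W^{n+1}$ to $W$.

(2) A set outside $\I^{m+1}$ has a section outside $\I^m$, since
$\emptyset\in\I$. Using this $v-1$ times, we get $a_1,\dots,a_{v-1}\in W$
such that
\[
Y\deq\{s\in W^{n-v+1}\mid (a_1,\dots,a_{v-1},s)\in Z\}\notin\I^{n-v+1}.
\]
Let $Z'$ be the set of all $t\in Z$ which begin with $a_1,\dots,a_{v-1}$.
Then $\{t(u)\mid t\in Z'\}=\{a_u\}$, which belongs to $\I$ as $\I$ is free.
On the other hand, $Y_a$ is non-empty for each $a\in Y^+$. So
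$\{t(v)\mid t\in Z'\}$ includes $Y^+$, which is not in $\I$.
\end{proof}

\subsection{The Ideal of Negligible Sets}
The relation $\sim_Z$ below is the asymptotic equivalence of~\cite{BPT16},
with $\I$ in place of the ideal of bounded sets of natural numbers.

\begin{defi}[Selectors and Negligible Sets]
\label{def:negl}
A \emph{selector} is a function $x:T\to V$. Its \emph{weight}
$\hat x:T\to W$ is given by $\hat x(t)\deq t(x(t))$. Given selectors $x,y$
and $Z\subseteq T$, we write $x\sim_Z y$ when
\[
\text{for all }Z'\subseteq Z,\qquad
\hat x[Z']\in\I \quad\text{if and only if}\quad \hat y[Z']\in\I.
\]
A set $Z\subseteq T$ is \emph{negligible} if there are selectors $x,y$ such
that $x\sim_Z y$ and $x(t)\ne y(t)$ for all $t\in Z$. We write $x\equiv y$
when $\{t\in T\mid x(t)\ne y(t)\}$ is negligible.
\end{defi}

\begin{prop}
\label{prop:negl}
The negligible sets form a proper ideal on $T$.
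\end{prop}

\begin{proof}
Any constant selectors witness that $\emptyset$ is negligible. Witnesses for
$Z$ are also witnesses for each subset of $Z$.

For unions, it is therefore enough to consider disjoint negligible sets
$Z_1,Z_2$, say with witnesses $(x_1,y_1)$ and $(x_2,y_2)$. Let $(x,y)$ agree
with $(x_1,y_1)$ on $Z_1$ and with $(x_2,y_2)$ elsewhere. Then $x$ and $y$
differ at every point of $Z_1\cup Z_2$. For $Z'\subseteq Z_1\cup Z_2$ we have
\[
\hat x[Z']=\hat x_1[Z'\cap Z_1]\cup\hat x_2[Z'\cap Z_2]
\qquad\text{and}\qquad
\hat y[Z']=\hat y_1[Z'\cap Z_1]\cup\hat y_2[Z'\cap Z_2].
\]
A union of two sets belongs to $\I$ if and only if both sets do. Hence
$x\sim_{Z_1\cup Z_2}y$.

It remains to show that $T$ is not negligible. Assume that $x,y$ witness the
contrary, and identify $V$ with $\{1,\dots,n\}$. Then $T=W^n$ is the union of
the finitely many sets
\[
Z_{u,v}\deq\{t\in T\mid x(t)=u\text{ and }y(t)=v\}
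\qquad (u,v\in V,\ u\ne v).
\]
By Lemma~\ref{lem:fubini}(1), some $Z_{u,v}$ is not in $\I^n$. Exchanging $x$
and $y$ if necessary, we can assume $u<v$. For $t\in Z_{u,v}$ we have
$\hat x(t)=t(u)$ and $\hat y(t)=t(v)$. So Lemma~\ref{lem:fubini}(2) gives
$Z'\subseteq Z_{u,v}$ with $\hat x[Z']\in\I$ and $\hat y[Z']\notin\I$. This
contradicts $x\sim_T y$.
\end{proof}

\begin{cor}
\label{cor:negl}
The relation $\equiv$ is an equivalence relation. Moreover:
\begin{enumerate}
\item if $x\equiv y$, then $f\circ x\equiv f\circ y$ for each $f:V\to V$;
\item distinct constant selectors are not related by $\equiv$;
\item if $x\sim_T y$, then $x\equiv y$.
\end{enumerate}
\end{cor}

\begin{proof}
For (3), the selectors $x,y$ themselves witness that the set on which they
differ is negligible. The rest is immediate from
Proposition~\ref{prop:negl}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
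\section{Reduced Powers in $\MSO$}
\label{sec:frames}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
If $V$ carries a $k$-algebra, then the selectors modulo $\equiv$ form a
reduced power of it. We now define this reduced power by monadic formulae.
We do so in an auxiliary language, which is interpreted in linear orders
in~\S\ref{sec:main} and in unary functions in~\S\ref{sec:other}.

\subsection{Frames}

\begin{defi}[Frames]
A \emph{$k$-frame} $\F$ consists of a set $D$, two binary relations $\Cell$
and $\Block$ on $D$, and unary predicates $\Sm_0,\dots,\Sm_k$ on $\Po(D)$.
The language of $k$-frames is that of $\MSO$ over $(D,\Cell,\Block)$,
with the additional atomic formulae $\Sm_j(X)$.
\end{defi}

\noindent
No conditions are imposed on frames. The intended ones are the following.

\begin{conv}
In a $k$-algebra $(V,f_1,\dots,f_k)$, we write $f_0$ for the identity of $V$.
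\end{conv}

\begin{defi}[Standard Frames]
\label{def:std}
Let $\A=(V,f_1,\dots,f_k)$ be a finite $k$-algebra. A $k$-frame is
\emph{standard for $\A$} if there are a free proper ideal $\I$ on a set $W$
and a surjection $p:D\to T\times V$, where $T=W^V$, such that:
\begin{enumerate}
\item $\Cell(d,d')$ holds if and only if $p(d)=p(d')$;
\item $\Block(d,d')$ holds if and only if $p(d)$ and $p(d')$ have the same
first component;
\item for all $0\le j\le k$ and all $R\subseteq T\times V$,
\[
\Sm_j(p^{-1}[R]) \quad\text{if and only if}\quad
\{t(f_j(v))\mid (t,v)\in R\}\in\I.
\]
\end{enumerate}
The classes of $\Cell$ and $\Block$ are then called \emph{cells} and
\emph{blocks}.
\end{defi}

\subsection{The Sentence Associated with an Implication}
We use Boolean operations on sets as abbreviations in the usual way. Define
the following formulae, where $0\le j\le k$:
\begin{align*}
\Un(Z) &\deq
  (\forall d,d')\big(d\in Z\land\Block(d,d')\to d'\in Z\big)\\
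\Sel(X) &\deq
  (\forall d)(\exists d')\Big[\Block(d,d')\land{}\\
  &\qquad\quad
  (\forall d'')\big(\Block(d,d'')\to
  (d''\in X\leftrightarrow\Cell(d',d''))\big)\Big]\\
\Asy_j(X,Y,Z) &\deq
  (\forall Z'\subseteq Z)\Big[\Un(Z')\to
  \big(\Sm_j(X\cap Z')\leftrightarrow\Sm_0(Y\cap Z')\big)\Big]
\end{align*}
Write $\alls$ and $\exs$ for quantification over the sets which satisfy
$\Sel$, and let
\begin{align*}
\Neg(Z) &\deq
  \Un(Z)\land(\exs X,Y)\big(X\cap Y\cap Z=\emptyset\land\Asy_0(X,Y,Z)\big)\\
\Eq(X,Y) &\deq
  (\exists Z)\big(\Neg(Z)\land X\setminus Z=Y\setminus Z\big)\\
\Next_j(X,Y) &\deq \Asy_j(X,Y,D)
\end{align*}
where $D$ denotes the whole domain. Finally, for words $u,u'$ over
$\{1,\dots,k\}$, let
\begin{align*}
\Path_\varepsilon(X,Y) &\deq (X=Y)\\
\Path_{uj}(X,Y) &\deq (\exs X')\big(\Path_u(X,X')\land\Next_j(X',Y)\big)\\
\Holds_{(u,u')} &\deq
  (\alls X,Y,Y')\big(\Path_u(X,Y)\land\Path_{u'}(X,Y')\to\Eq(Y,Y')\big)
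\end{align*}

\begin{defi}[The Sentence $\Phi_\pi$]
Given an implication $\pi=(k,E,e)$, we let $\Phi_\pi$ be the conjunction of
the following sentences, where $j$ ranges over $\{1,\dots,k\}$:
\begin{enumerate}
\item[(A1)] $\Eq$ is an equivalence relation on the sets which satisfy $\Sel$;
\item[(A2)] $(\alls X)(\exs Y)\,\Next_j(X,Y)$;
\item[(A3)] $(\alls X,X',Y,Y')
  \big(\Eq(X,X')\land\Next_j(X,Y)\land\Next_j(X',Y')\to\Eq(Y,Y')\big)$;
\item[(A4)] $\lnot\Holds_e\land\bigwedge_{e'\in E}\Holds_{e'}$.
\end{enumerate}
\end{defi}

\noindent
Note that $\Phi_\pi$ is computable from $\pi$.

\subsection{Correctness}
Consider a $k$-frame $\F$ which satisfies (A1)--(A3), and in which some set
satisfies $\Sel$. Write $[X]$ for the $\Eq$-class of such a set $X$. By (A2)
and (A3), there is a unique function $g_j$ on classes such that
$g_j([X])=[Y]$ whenever $X,Y$ satisfy $\Sel$ and $\Next_j(X,Y)$. This defines
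a $k$-algebra $\A(\F)$.

\begin{lem}
\label{lem:holds}
For $\F$ as above, $\Holds_{(u,u')}$ is true in $\F$ if and only if $\A(\F)$
satisfies $(u,u')$.
\end{lem}

\begin{proof}
Let $X,Y$ range over the sets which satisfy $\Sel$. By induction on $u$, for
each $X$ there is a $Y$ with $\Path_u(X,Y)$, and every such $Y$ has
$[Y]=g_u([X])$. So $\Holds_{(u,u')}$ says that $g_u([X])=g_{u'}([X])$ for all
$X$.
\end{proof}

\begin{thm}
\label{thm:frames}
Let $\pi=(k,E,e)$ be an implication.
\begin{enumerate}
\item If $\Phi_\pi$ is true in some $k$-frame, then $\pi$ has a countermodel.
\item If $\A$ is a finite countermodel of $\pi$, then $\Phi_\pi$ is true in
every $k$-frame which is standard for $\A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Phi_\pi$ be true in $\F$. Since $\Holds_e$ fails, some set
satisfies $\Sel$. So $\A(\F)$ is defined, and it is a countermodel of $\pi$
by (A4) and Lemma~\ref{lem:holds}.

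(2) Let $\F$ be standard for $\A$, with $\I$ and $p$ as in
Definition~\ref{def:std}. The sets which satisfy $\Un$ are the unions of
blocks, and we identify them with the subsets of $T$. The sets which satisfy
$\Sel$ are those which consist of one cell from each block. We identify them
with the selectors, so that $x$ stands for $p^{-1}[\{(t,x(t))\mid t\in T\}]$.

\begin{clm}
\label{clm:meaning}
For selectors $x,y$ and $Z\subseteq T$, the formula $\Asy_j(x,y,Z)$ holds if
and only if $f_j\circ x\sim_Z y$, and $\Eq(x,y)$ holds if and only if
$x\equiv y$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:meaning}]
For $Z'\subseteq T$, the set $x\cap Z'$ is
$p^{-1}[\{(t,x(t))\mid t\in Z'\}]$. So it satisfies $\Sm_j$ if and only if
\[
\{t(f_j(x(t)))\mid t\in Z'\}=\widehat{f_j\circ x}\,[Z']
\]
belongs to $\I$. In the same way $\Sm_0(y\cap Z')$ means $\hat y[Z']\in\I$.
This gives the first assertion. As cells are non-empty,
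$x\cap y\cap Z=\emptyset$ means that $x(t)\ne y(t)$ for all $t\in Z$. Hence
$\Neg$ defines the negligible sets. So $\Eq(x,y)$ says that $x$ and $y$ agree
outside a negligible set, which amounts to $x\equiv y$.
\end{proof}

We get (A1) from Corollary~\ref{cor:negl}. We get (A2) because
$\Next_j(x,f_j\circ x)$ holds for every selector $x$. If $\Next_j(x,y)$, then
$f_j\circ x\sim_T y$, and so $y\equiv f_j\circ x$ by
Corollary~\ref{cor:negl}(3). Together with Corollary~\ref{cor:negl}(1), the
premises of (A3) therefore give
\[
y\ \equiv\ f_j\circ x\ \equiv\ f_j\circ x'\ \equiv\ y',
\]
which proves (A3). So $\A(\F)$ is defined, and $g_u([x])=[f_u\circ x]$ for
every word $u$. It follows that $\A(\F)$ satisfies $E$. Let $e=(u,u')$, and
take $v\in V$ with $f_u(v)\ne f_{u'}(v)$. For the constant selector $x$ with
value $v$ we have $g_u([x])\ne g_{u'}([x])$, by Corollary~\ref{cor:negl}(2).
So $\A(\F)$ does not satisfy $e$, and (A4) follows from
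Lemma~\ref{lem:holds}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
We can now prove the converse of Litman's theorem.

\begin{thm}[Main Theorem]
\label{thm:main}
$\MT(\omega_1)$ is decidable if and only if there is a ladder system.
\end{thm}

\subsection{Overview}
One direction is Theorem~\ref{thm:litman}. We prove the other one in the
following stronger form, which also covers each ordinal
$\alpha\ge\omega_1$, the class of all ordinals, and the class of all linear
orders.

\begin{thm}
\label{thm:undec}
Assume that $(\LS)$ fails. Let $\K$ be a class of linear orders such that
$\omega_1$ embeds in some member of $\K$. Then $\MT(\K)$ is undecidable.
\end{thm}

\noindent
To prove Theorem~\ref{thm:undec}, we define frames inside linear orders
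(\S\ref{sec:main:orders}), and check that suitable standard frames fit in
$\omega_1$ (\S\ref{sec:main:proof}). Let us first draw some consequences.

\begin{cor}
\label{cor:models}
$\MT(\omega_1)$ is undecidable if $\omega_1$ is singular, and also if
$\omega_1$ does not inject into $\RR$. In particular, it is undecidable in
the Feferman--Levy model, in Solovay's model, and under $\AD$. If $\ZF$ is
consistent, then it does not prove that $\MT(\omega_1)$ is decidable.
\end{cor}

\begin{proof}
Both hypotheses refute $(\LS)$, by Lemma~\ref{lem:ls}. The Feferman--Levy
model requires only the consistency of $\ZF$, and $\omega_1$ is singular in
it~\cite{FL63} (see also~\cite[Chapter~10]{Jec73}). There is no injection of
$\omega_1$ into $\RR$ in Solovay's model~\cite{Sol70}, nor under $\AD$
(see~\cite[\S27]{Kan03}).
\end{proof}

\begin{cor}
The theory $\ZF+\DC+{}$``$\MT(\omega_1)$ is undecidable'' is equiconsistent
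with $\ZFC+{}$``there is an inaccessible cardinal''.
\end{cor}

\begin{proof}
Solovay's model is obtained from an inaccessible cardinal and satisfies
$\DC$. Conversely, assume $\DC$ and that $\MT(\omega_1)$ is undecidable. Then
$\omega_1$ is regular, so it is a regular uncountable cardinal in the
constructible universe $\mathbf L$. Suppose that it is the successor in
$\mathbf L$ of a cardinal $\mu$. Fix one surjection $\omega\to\mu$, and for
each $0<\alpha<\omega_1$ compose it with the least constructible surjection
$\mu\to\alpha$. This gives a uniform denumeration, against
Lemma~\ref{lem:ls} and Theorem~\ref{thm:litman}. So $\omega_1$ is
inaccessible in $\mathbf L$.
\end{proof}

\subsection{Frames in Linear Orders}
\label{sec:main:orders}
Fix an $\MSO$ formula $\theta(Y)$ in the language of order. For a linear
order $A$, let
\[
\Sol(A)\quad\deq\quad\{Y\subseteq A\mid A\models\theta(Y)\}.
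\]

\begin{defi}
\label{def:orderframe}
A linear order $L$ with subsets $D,M,M',P_0,\dots,P_k$ induces the following
$k$-frame on $D$.
\begin{itemize}
\item $\Cell(d,d')$ holds if there is no $m\in M$ with
$\min(d,d')<m\le\max(d,d')$.
\item $\Block(d,d')$ is defined in the same way from $M'$.
\item For $d\in D$, let $P_j(d)$ be the suborder
$\{d'\in D\cap P_j\mid\Cell(d,d')\}$ of $L$. Then $\Sm_j(X)$ holds if
\[
(\exists Y)(\forall d\in X)\big(Y\cap P_j(d)\in\Sol(P_j(d))\big).
\]
\end{itemize}
\end{defi}

\noindent
These conditions are $\MSO$ formulae over $L$ with the given parameters; for
the last one, relativize $\theta$ to $P_j(d)$. Relativize $\Phi_\pi$ to $D$,
replace its atomic formulae by these definitions, and quantify the parameters
existentially. We obtain a sentence $\Psi_\pi$ in the language of order,
computable from $\pi$, which holds in $L$ if and only if $\Phi_\pi$ is true
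in one of the frames induced by $L$. Theorem~\ref{thm:frames}(1) gives the
following.

\begin{lem}
\label{lem:sound}
If $\Psi_\pi$ holds in some linear order, then $\pi$ has a countermodel.
\end{lem}

For the other direction, consider a family $(A_w)_{w\in W}$ of linear orders
such that
\begin{equation}
\label{eq:fail}
\text{the sets $\Sol(A_w)$, for $w\in W$, are non-empty and have no choice
function.}
\end{equation}
Given a finite $k$-algebra $\A=(V,f_1,\dots,f_k)$ with $V=\{1,\dots,n\}$, and
a well-order $\prec$ of $T=W^V$, form the ordered sum
\[
L(\A,\prec)\quad\deq\quad
\sum_{t\in(T,\prec)}\ \sum_{v=1}^{n}\
\big(\mathbf 1+A_{t(f_0(v))}+\dots+A_{t(f_k(v))}\big),
\]
where $\mathbf 1$ is a one-point order.

\begin{prop}
\label{prop:orders}
Assume~\eqref{eq:fail}, and let $\A$ be a finite countermodel of $\pi$. Then
$\Psi_\pi$ holds in every linear order in which $L(\A,\prec)$ embeds.
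\end{prop}

\begin{proof}
Fix an embedding, and identify $L(\A,\prec)$ with its image $D$. Let
$p:D\to T\times V$ take the points of the summand of index $(t,v)$ to
$(t,v)$. Let $M$ be the set of the points $\mathbf 1$, and let $M'$ be the set
of those with $v=1$. Let $P_j$ be the union over all $(t,v)$ of the term
$A_{t(f_j(v))}$ of index $j$.

Each set $p^{-1}[\{(t,v)\}]$ is an interval of $D$ whose least point is its
only point in $M$. Each set $p^{-1}[\{t\}\times V]$ is an interval of $D$
whose least point is its only point in $M'$. So the induced frame satisfies
conditions (1) and (2) of Definition~\ref{def:std}.

Let $C_w\deq\Sol(A_w)$ and $\I\deq\I(C)$. This is a free ideal, and it is
proper by~\eqref{eq:fail}. If $p(d)=(t,v)$, then $P_j(d)$ is the given copy
of $A_{t(f_j(v))}$, and these copies are disjoint for distinct $(t,v)$.
Hence, for $R\subseteq T\times V$, the formula $\Sm_j(p^{-1}[R])$ holds if
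and only if the family $(C_{t(f_j(v))})_{(t,v)\in R}$ has a choice function.
Since $R$ is well-orderable, condition (3) follows from
Lemma~\ref{lem:pullback}.

So the frame is standard for $\A$, and we conclude by
Theorem~\ref{thm:frames}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}
\label{sec:main:proof}
Let $\theta(Y)$ say that every point is strictly below some point of $Y$, and
that every point of $Y$ which is not least in $Y$ has an immediate
predecessor in $Y$. Let $W\deq\Lim$ and $A_\delta\deq(\delta,<)$. Then
$\Sol(A_\delta)$ is the set of ladders on $\delta$. It is non-empty by
Lemma~\ref{lem:ls}, so~\eqref{eq:fail} holds since $(\LS)$ fails.

Given a finite $k$-algebra $\A$ on $V=\{1,\dots,n\}$, let $\prec$ compare the
tuples of $T=\Lim^V$ first by their largest entry, and then
lexicographically. This is a well-order. The next claim needs an argument
because $\omega_1$ may be singular.

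\begin{clm}
\label{clm:fit}
$L(\A,\prec)$ embeds in $\omega_1$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:fit}]
As $L(\A,\prec)$ is a well-order, it suffices to show that each of its points
has countably many predecessors. Consider a point in a summand of index
$(t,v)$, and let $\mu<\omega_1$ be the largest entry of $t$. Each predecessor
lies in a summand of index $(t',v')$ where all entries of $t'$ are at most
$\mu$. Send it to $(t',v',0,\mu)$ if it is the point $\mathbf 1$, and to
$(t',v',j,\xi)$ if it is the element $\xi<\mu$ of the term of index $j$. This
is an injection into
\[
(\mu+1)^V\times V\times\{0,\dots,k\}\times(\mu+1),
\]
a finite product of countable sets.
\end{proof}

Let $S$ be the set of implications $\pi$ such that $\Psi_\pi$ holds in some
member of $\K$. By Claim~\ref{clm:fit} and Proposition~\ref{prop:orders}, $S$
contains every implication with a finite countermodel. By
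Lemma~\ref{lem:sound}, every member of $S$ has a countermodel. So $S$ is
undecidable by Proposition~\ref{prop:insep}, and hence so is $\MT(\K)$.
Theorems~\ref{thm:undec} and~\ref{thm:main} are thus proved.
\qed

\subsection{Remarks on Axiomatizations}
A complete theory which is recursively enumerable is decidable. So when
$(\LS)$ fails, $\MT(\omega_1)$ is not recursively enumerable, and no
modification of the axiom system of~\cite{BS73} can axiomatize it
effectively. One may instead consider the sentences which hold in $\omega_1$
in every model of $\ZF$. These are recursively enumerable, but we have the
following.

\begin{cor}
If $\ZF$ is consistent, then the set of $\MSO$ sentences $\varphi$ such that
$\ZF$ proves $(\omega_1,<)\models\varphi$ is undecidable.
\end{cor}

\begin{proof}
Take $\theta$ as in~\S\ref{sec:main:proof}, and let $S$ be the set of all
$\pi$ such that $\ZF$ does not prove $(\omega_1,<)\models\lnot\Psi_\pi$. If
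$\pi$ has a finite countermodel, then $\ZF$ proves that it does. So
$\ZF+\lnot(\LS)$, which is consistent by~\cite{FL63}, proves
$(\omega_1,<)\models\Psi_\pi$, and $\pi\in S$. If $\pi$ has no countermodel,
then $\ZF$ proves this too, by the completeness of first-order logic. So
$\pi\notin S$ by Lemma~\ref{lem:sound}. We conclude by
Proposition~\ref{prop:insep}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other Monadic Theories}
\label{sec:other}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
We give two further applications of Theorem~\ref{thm:frames}, in which the
objects to be chosen are points rather than ladders.

\subsection{One Unary Function}

\begin{thm}
\label{thm:unary}
Assume that the class of all structures $(U,g)$, with $g:U\to U$, has a
decidable monadic theory. Then every well-ordered family of non-empty sets
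has a choice function.
\end{thm}

\begin{proof}
A structure $(U,g)$ with subsets $P_0,\dots,P_k$ induces a $k$-frame on
$D\deq P_0\cup\dots\cup P_k$ as follows:
\begin{align*}
\Cell(d,d') &\deq g(d)=g(d')\\
\Block(d,d') &\deq g(g(d))=g(g(d'))\\
\Sm_j(X) &\deq (\exists Y)(\forall d\in X)(\exists!\,d')
  \big(d'\in Y\cap P_j\land g(d')=g(d)\big)
\end{align*}
As in~\S\ref{sec:main:orders}, we compute from $\pi$ a sentence which says
that $\Phi_\pi$ is true in one of these frames. So the set $S$ of all $\pi$
for which this sentence has a model is decidable. By
Theorem~\ref{thm:frames}(1), every member of $S$ has a countermodel.

Suppose that $C=(C_w)_{w\in W}$ is a family of non-empty sets with no choice
function, where $W$ is well-ordered. Let $\pi$ have a finite countermodel
$\A=(V,f_1,\dots,f_k)$. Let $U$ be the disjoint union of $T=W^V$, of
$T\times V$, and of the sets
\[
P_j\deq\{(t,v,j,c)\mid t\in T,\ v\in V,\ c\in C_{t(f_j(v))}\}
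\qquad(0\le j\le k).
\]
Let $g(t,v,j,c)\deq(t,v)$, $g(t,v)\deq t$ and $g(t)\deq t$. The restriction
$p$ of $g$ to $D$ maps onto $T\times V$ and satisfies conditions (1) and (2)
of Definition~\ref{def:std}. The formula $\Sm_j(p^{-1}[R])$ says that
$(C_{t(f_j(v))})_{(t,v)\in R}$ has a choice function. As $T\times V$ is
well-orderable, Lemma~\ref{lem:pullback} gives condition (3) for the free
proper ideal $\I(C)$. So $\pi\in S$ by Theorem~\ref{thm:frames}(2). This
contradicts Proposition~\ref{prop:insep}.
\end{proof}

\subsection{The Real Line}
By~\cite{GS82}, the monadic theory of $\RR$ can only be decidable if the
axiom of choice fails. It also requires that some choice holds.

\begin{thm}
If $\MT(\RR)$ is decidable, then every countable family of non-empty sets of
reals has a choice function.
\end{thm}

\begin{proof}
Suppose that $(A_w)_{w\in\omega}$ is a family of non-empty sets of reals with
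no choice function. Let $\theta(Y)$ say that $Y$ is a singleton, so
that~\eqref{eq:fail} holds with $W=\omega$. Given a finite algebra $\A$, let
$\prec$ order $T=\omega^V$ in type $\omega$. Then $L(\A,\prec)$ is a sum
$B_0+B_1+\cdots$ of suborders of $\RR$. Fix an order isomorphism
$i:\RR\to(0,1)$. Sending $r\in B_m$ to $m+i(r)$ embeds $L(\A,\prec)$ in
$\RR$. By Proposition~\ref{prop:orders}, Lemma~\ref{lem:sound} and
Proposition~\ref{prop:insep}, the set of all $\pi$ such that
$\RR\models\Psi_\pi$ is undecidable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent
We have shown that if $\MSO$ can detect the failure of choice for a
well-ordered family, and if the structures at hand have room for all finite
tuples from this family, then it defines reduced powers of finite unary
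algebras. For ladders this proves that B\"uchi's theorem on $\omega_1$ is
equivalent over $\ZF$ to the existence of a ladder system, one direction
being Litman's~\cite{Lit76}. We end with three questions which our argument
does not answer.

\subsection{The degree of the theory}
When $(\LS)$ fails, we only obtain that $\MT(\omega_1)$ computes a separating
set as in Proposition~\ref{prop:insep}. We do not know whether it always
computes the halting problem, nor what its degree is under $\AD$.

\subsection{Ordinals below $\omega_2$}
In $\ZFC$, B\"uchi's theorem extends to the ordinals below $\omega_2$
(see~\cite{She75}). By Theorem~\ref{thm:undec}, this extension requires
$(\LS)$. We do not know whether $(\LS)$ is sufficient for it, since from
$\omega_1\cdot\omega$ on, $\MSO$ can also speak of simultaneous choices in
infinitely many uncountable intervals.

\subsection{On full choice}
The well-order in Theorem~\ref{thm:unary} is used through
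Lemma~\ref{lem:pullback}. For an arbitrary index set, one entry of a tuple
may help to choose from the set indexed by another entry, and the frame need
not be standard. We do not know whether the decidability of the monadic
theory of one unary function implies the full axiom of choice.

\begin{thebibliography}{GMS83}

\bibitem[BCC14]{BCC14}
A.~Blumensath, O.~Carton, and T.~Colcombet.
\newblock Asymptotic monadic second-order logic.
\newblock In \emph{MFCS 2014}, volume 8634 of \emph{LNCS}, pages 87--98.
Springer, 2014.

\bibitem[BPT16]{BPT16}
M.~Boja\'nczyk, P.~Parys, and S.~Toru\'nczyk.
\newblock The MSO+U theory of $(\mathbb N,<)$ is undecidable.
\newblock In \emph{STACS 2016}, volume~47 of \emph{LIPIcs}, 2016.
\newblock arXiv:1502.04578.

\bibitem[BS73]{BS73}
J.~R. B\"uchi and D.~Siefkes.
\newblock \emph{Decidable Theories II: The Monadic Second Order Theory of All
Countable Ordinals}, volume 328 of \emph{Lecture Notes in Mathematics}.
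\newblock Springer, 1973.

\bibitem[B{\"u}c73]{Buc73}
J.~R. B\"uchi.
\newblock The monadic second order theory of $\omega_1$.
\newblock In \cite{BS73}, pages 1--127.

\bibitem[CR26]{CR26}
T.~Colcombet and A.~Rabinovich.
\newblock The uniformisation of monadic second-order logic over countable
ordinals.
\newblock In \emph{LICS 2026}, volume 380 of \emph{LIPIcs}, article~30, 2026.

\bibitem[FL63]{FL63}
S.~Feferman and A.~Levy.
\newblock Independence results in set theory by Cohen's method II.
\newblock \emph{Notices Amer. Math. Soc.}, 10:593, 1963.

\bibitem[GMS83]{GMS83}
Y.~Gurevich, M.~Magidor, and S.~Shelah.
\newblock The monadic theory of $\omega_2$.
\newblock \emph{J. Symbolic Logic}, 48:387--398, 1983.

\bibitem[GS82]{GS82}
Y.~Gurevich and S.~Shelah.
\newblock Monadic theory of order and topology in ZFC.
\newblock \emph{Ann. Math. Logic}, 23:179--198, 1982.

\bibitem[GS84]{GS84}
Y.~Gurevich and S.~Shelah.
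\newblock The monadic theory and the ``next world''.
\newblock \emph{Israel J. Math.}, 49:55--68, 1984.

\bibitem[Gur66]{Gur66}
Y.~Gurevich.
\newblock The word problem for certain classes of semigroups (in Russian).
\newblock \emph{Algebra i Logika}, 5:25--35, 1966.

\bibitem[Jec73]{Jec73}
T.~Jech.
\newblock \emph{The Axiom of Choice}.
\newblock North-Holland, 1973.

\bibitem[Kan03]{Kan03}
A.~Kanamori.
\newblock \emph{The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem[Lit76]{Lit76}
A.~Litman.
\newblock On the monadic theory of $\omega_1$ without A.C.
\newblock \emph{Israel J. Math.}, 23:251--266, 1976.

\bibitem[Man24]{Man24}
S.~Manthe.
\newblock The Borel monadic theory of order is decidable.
\newblock arXiv:2410.00887, 2024.

\bibitem[Pos47]{Pos47}
E.~L. Post.
\newblock Recursive unsolvability of a problem of Thue.
\newblock \emph{J. Symbolic Logic}, 12:1--11, 1947.

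\bibitem[Rab69]{Rab69}
M.~O. Rabin.
\newblock Decidability of second-order theories and automata on infinite
trees.
\newblock \emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem[She75]{She75}
S.~Shelah.
\newblock The monadic theory of order.
\newblock \emph{Ann. of Math.}, 102:379--419, 1975.
\newblock Corrected version: arXiv:2305.00968.

\bibitem[Sie70]{Sie70}
D.~Siefkes.
\newblock \emph{Decidable Theories I: B\"uchi's Monadic Second Order
Successor Arithmetic}, volume 120 of \emph{Lecture Notes in Mathematics}.
\newblock Springer, 1970.

\bibitem[Sol70]{Sol70}
R.~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue
measurable.
\newblock \emph{Ann. of Math.}, 92:1--56, 1970.

\end{thebibliography}

\end{document}
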